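\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath}

\def\p{{\mathbb P}}
\def\cc{{\mathbb C}}
\def\oc{{\mathcal O}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\I{{\mathcal I}}
\def\su{\subset}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}

\theoremstyle{definition}
\newtheorem*{df}{Definition}
\newtheorem*{dfs}{Definitions}

\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem*{nota}{Notation}
\newtheorem{ex}{Example}

\DeclareMathOperator{\hh}{H}

\begin{document}

\title[Double Veronese embeddings in $G(1,N)$]{A short proof of the
classification of double Veronese embeddings in $G(1,N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the Sierra--Ugaglia classification of the
embeddings of $\p^n$ in a Grassmannian of lines whose Pl\"ucker coordinates
are quadrics. A general section of the associated bundle yields at most
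three constant $2$-forms. These determine the bundle, and a change of
coordinates puts them in normal form.
\end{abstract}
\maketitle

\section*{Introduction}

In codimension two, Hartshorne's conjecture on complete intersections
\cite{H74} predicts that rank-2 bundles on $\p^n$ split for $n\geq 7$. After
a twist, any such bundle $\E$ embeds $\p^n$ in a Grassmannian of lines, and
one can try to classify these embeddings according to the degree of
$\det\E$. Sierra and Ugaglia \cite[Theorem 3.1]{SU06} did so in degree $2$.
They found five linearly normal examples, three of which are indecomposable
and live on $\p^2$ or $\p^3$.

Their proof studies the jumping lines of $\E$. It relies on the theorems of
Van de Ven and Horrocks, on the trisecant lemma, and on the classification of
Veronese surfaces in $G(1,3)$ and of threefolds containing many lines. The
result was extended to bundles of any rank in \cite{SU09}. It was proved
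again in \cite{ACM}, where bundles are first classified in low dimension and
cohomology is then used to decide which of them extend. The argument closest
to the present one is due to Chiodera and Ellia \cite{CE}. They show by
adjunction that on $\p^3$ a general section vanishes on at most two skew
lines, and from these they recognize the null-correlation bundle. For
$n\geq 4$ they appeal to results on subcanonical surfaces in $\p^4$, and they
do not treat the plane.

We also start from a general section, but we keep its Jacobian as well as its
zero locus. If the section is locally $(f_1,f_2)$, then $df_1\wedge df_2$ is
a \emph{constant} $2$-form along each component of the zero locus. These
forms determine $\E$, so the theorem comes down to choosing coordinates for
at most three decomposable $2$-forms. The same argument covers every
$n\geq 2$. It uses no splitting criterion, restriction to hyperplanes, Chern
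class computation or earlier classification, and its only cohomological input
is $\hh^1(\p^n,\oc(-2))=0$.

The ideas behind our two lemmas are classical. Lemma \ref{forms} is a
coordinate version of the fact that the Gauss map of a smooth variety with
normal bundle $\mathcal N$ is given by $\det(\mathcal N(-1))$. Lemma
\ref{unique} is a case of the uniqueness half of the Hartshorne--Serre
correspondence \cite{H78}, which we prove by patching, in the spirit of
Arrondo \cite{Arr}. The simplification comes from combining them, since no
bundle then has to be constructed or recognized from its zero locus.

Section 1 collects the definitions and the textbook facts that we need.
Section 2 describes the five examples and proves the two lemmas. The
classification is deduced in Section 3.

\section{Preliminaries}

\begin{nota}
We work over $\cc$. We write $x_0,\ldots,x_n$ for homogeneous coordinates on
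$\p^n$, $\oc$ for $\oc_{\p^n}$, and $G(1,N)$ for the Grassmannian of lines of
$\p^N$. Given an embedding $\p^n\cong X\su G(1,N)$, we denote by $\E$ the
restriction to $X$ of the universal rank-2 quotient bundle.
\end{nota}

Each linear form on $\p^N$ gives a section of $\E$, which vanishes exactly at
the lines of $X$ contained in the corresponding hyperplane. These sections
generate $\E$.

\begin{dfs}
Following \cite{SU06}, we call $X$ a \emph{double Veronese embedding} if
$\wedge^2\E\cong\oc(2)$. We call it \emph{Grassmannian linearly normal} if
its lines span $\p^N$ and $h^0(\E)=N+1$. In that case $\E$ determines $X$ up
to a projectivity of $\p^N$.

A section of $\E$ is \emph{transversal} if its zero scheme is empty or smooth
of pure codimension $2$.
\end{dfs}

We use the following standard facts.
\begin{enumerate}
\item[(a)] If a space of sections $V$ generates $\E$, then a general
$s\in V$ is transversal. This is generic smoothness \cite[III.10.7]{H77} for
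the projection to $V$ of the smooth variety $\{(x,s)\mid s(x)=0\}$.
\item[(b)] On a smooth variety, a section of a line bundle extends across any
closed subset of codimension at least $2$ \cite[II.6.3A]{H77}.
\item[(c)] $\hh^1(\p^n,\oc(-2))=0$ for $n\geq 2$ \cite[III.5.1]{H77}.
\item[(d)] Every vector bundle on $\p^1$ is a sum of line bundles
\cite[I.2.1.1]{OSS}.
\end{enumerate}

Suppose that $n\geq 2$ and $\wedge^2\E\cong\oc(2)$, and let $s$ be a
transversal section with zero locus $Z$. For each $t\in\hh^0(\E)$, the
product $s\wedge t$ is a quadric vanishing on $Z$. If it is zero, then $t=cs$
outside $Z$ for a regular function $c$, which is constant by (b). Hence
\begin{equation}\label{bound}
h^0(\E)\leq 1+h^0(\I_Z(2)).
\end{equation}

\section{Examples}

The following double Veronese embeddings are those listed in \cite{SU06}. In
each of them the lines of $X$ span $\p^N$. For $n\geq 2$ we record the number
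$d$ of connected components of the set of lines of $X$ contained in a general
hyperplane $H$.

\begin{ex}\label{join}
The sections of $\E=\oc(1)\oplus\oc(1)$ embed $\p^n$ in $G(1,2n+1)$, sending
$x$ to the line through $(x,0)$ and $(0,x)$. A general section is a pair of
independent linear forms, so $d=1$.
\end{ex}

\begin{ex}\label{cone}
The sections of $\E=\oc(2)\oplus\oc$ embed $\p^n$ in
$G\bigl(1,\binom{n+2}{2}\bigr)$ as the generators of the cone over the
Veronese variety $v_2(\p^n)$. Since $H$ misses the vertex, $d=0$.
\end{ex}

\begin{ex}\label{chords}
The chords of a twisted cubic, tangents included, are parametrized by $\p^2$.
In suitable coordinates their equations are the rows of
\[
\begin{pmatrix} x_0&x_1&x_2&0\\ 0&x_0&x_1&x_2\end{pmatrix}.
\]
The maximal minors are a basis of the quadrics, so this is a double Veronese
embedding of $\p^2$ in $G(1,3)$. The plane $H$ meets the cubic in three
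points and therefore contains three chords, so $d=3$.
\end{ex}

\begin{ex}\label{quadric}
The lines on a smooth quadric $Q\su\p^4$ form a double Veronese embedding of
$\p^3$ in $G(1,4)$. To see this, fix a symplectic form on $\cc^4$ and regard
$Q$ as the hyperplane section of $G(1,3)$ formed by the isotropic lines of
$\p^3$. The lines on $G(1,3)$ are the plane pencils, so the lines on $Q$ are
the pencils $L_x=\p(x\wedge x^\perp)$ with $x\in\p^3$. The map $x\mapsto L_x$
is injective and equivariant for the transitive action of $\mathrm{Sp}_4$,
hence an embedding. The bundle $\E^*$ has fibres $x\otimes(x^\perp/x)$, and
the symplectic form trivializes $\wedge^2(x^\perp/x)$, so
$\wedge^2\E\cong\oc(2)$. The lines contained in $H$ are the two rulings of
the smooth quadric surface $Q\cap H$, so $d=2$.
\end{ex}

\begin{ex}\label{plane}
Restrict Example \ref{quadric} to a plane $p^\perp\su\p^3$. Since $L_x$ meets
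$L_p$ exactly when $x\in p^\perp$, this embeds $\p^2$ in $G(1,4)$ as the
lines of $Q$ meeting $L_p$. They cover $Q$, because every isotropic line
meets the plane. Those contained in $H$ are the two lines of $Q\cap H$
through the point $H\cap L_p$, so $d=2$.
\end{ex}

We now prove the two lemmas on which the classification rests. Let $n\geq 2$,
let $\E$ be a rank-2 bundle on $\p^n$ with a fixed isomorphism
$\wedge^2\E\cong\oc(2)$, and let $s$ be a transversal section whose zero
locus $Z$ has connected components $Z_1,\ldots,Z_d$.

Put $\F=\E(-1)$, so that $\wedge^2\F=\oc$. A local frame $e_1,e_2$ of $\F$ is
\emph{unimodular} if $e_1\wedge e_2=1$. In such a frame $s=f_1e_1+f_2e_2$,
where $f_1,f_2$ are local sections of $\oc(1)$, that is, rational functions
on $\cc^{n+1}$ homogeneous of degree $1$. We take differentials on
$\cc^{n+1}$ and identify a linear form with its differential. If $A$ is a
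$2\times 2$ matrix of local functions on $\p^n$ and
$(f'_1,f'_2)^t=A\,(f_1,f_2)^t$, then the Leibniz rule gives
\begin{equation}\label{leibniz}
df'_1\wedge df'_2=(\det A)\,df_1\wedge df_2\qquad\text{along } Z.
\end{equation}

\begin{lem}\label{forms}
For each $k$ there are independent linear forms $a_k,b_k$ such that
$Z_k=\{a_k=b_k=0\}$ and, in every unimodular frame,
$df_1\wedge df_2=a_k\wedge b_k$ along $Z_k$.
\end{lem}

\begin{proof}
The coefficients of $df_1\wedge df_2$ in the basis $dx_i\wedge dx_j$ are
homogeneous of degree $0$, so they are local functions on $\p^n$. By
\eqref{leibniz}, their restrictions to $Z$ do not depend on the unimodular
frame. They are therefore regular on the whole connected projective variety
$Z_k$, hence constant on it.

By transversality the resulting constant form is non-zero, and it is
decomposable, so we can write it as $a_k\wedge b_k$. At a point $x\in Z_k$
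the covectors $df_1,df_2$ span the same space as $a_k,b_k$. They vanish on
the vector $x$, because $df_i(x)=f_i(x)=0$ by Euler's identity. Thus
$Z_k\subseteq\{a_k=b_k=0\}$, and equality holds since both have dimension
$n-2$.
\end{proof}

\begin{df}
We call $\omega_k=a_k\wedge b_k$, for $1\leq k\leq d$, the \emph{forms of
$s$}. They determine $Z$.
\end{df}

\begin{lem}\label{unique}
Let $(\E,s)$ and $(\E',s')$ be two pairs as above. If $s$ and $s'$ have the
same set of forms (possibly empty), then $\E\cong\E'$.
\end{lem}

\begin{proof}
Call a local isomorphism $g:\F\to\F'$ \emph{good} if $g(s)=s'$ and
$\det g=1$. For a local section $v$ of $\F(-1)$, define an endomorphism of
$\F$ by
\[
\tau_v(t)=t+(s\wedge t)\,v.
\]
It fixes $s$ and has determinant $1+s\wedge v$.

\emph{Good isomorphisms exist locally.} Near a point outside $Z$ with
$x_j\neq 0$, complete $s/x_j$ and $s'/x_j$ to unimodular frames and send one
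frame to the other. Near a point of $Z$, the components of $s$ and those of
$s'$ both generate $\I_Z(1)$, so some local homomorphism $g$ sends $s$ to
$s'$. As the forms agree, \eqref{leibniz} gives $\det g=1$ along $Z$. Thus
$g$ is invertible near the point and $(\det g)^{-1}-1\in\I_Z$. Every local
section of $\I_Z$ is locally of the form $s\wedge v$, so we can choose $v$
with $1+s\wedge v=(\det g)^{-1}$. Then $g\tau_v$ is good.

\emph{They can be glued.} Choose good isomorphisms $g_\alpha$ on an open
cover $\{U_\alpha\}$ of $\p^n$. The automorphism $g_\alpha^{-1}g_\beta$ fixes
$s$ and has determinant $1$. Outside $Z$ it is therefore a transvection
$\tau_{c_{\alpha\beta}s}$, for a unique section $c_{\alpha\beta}$ of
$\oc(-2)$. By (b) this section extends to $U_\alpha\cap U_\beta$. Since
$\tau_{cs}\tau_{c's}=\tau_{(c+c')s}$, the $c_{\alpha\beta}$ form a cocycle,
and by (c) we can write $c_{\alpha\beta}=c_\alpha-c_\beta$. The isomorphisms
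$g_\alpha\tau_{c_\alpha s}$ then agree on the overlaps, and give
$\F\cong\F'$.
\end{proof}

\section{Classification}

\begin{thm}[Sierra--Ugaglia]\label{class}
Up to projectivities of $\p^N$, the Grassmannian linearly normal double
Veronese embeddings of $\p^n$ in $G(1,N)$ are exactly Examples
\ref{join}--\ref{plane}.
\end{thm}

\begin{proof}
Let $X$ be such an embedding. If $n=1$, then by (d) and global generation
$\E$ is $\oc(1)\oplus\oc(1)$ or $\oc(2)\oplus\oc$, which gives Example
\ref{join} or \ref{cone}. Assume $n\geq 2$ and choose a transversal section
$s$. By Lemma \ref{forms}, its zero locus $Z$ is a disjoint union of $d$
linear spaces of codimension $2$.

\smallskip
\textbf{i)} \emph{Either $d\leq 1$, or $(n,d)$ is $(2,2)$, $(2,3)$ or
$(3,2)$.} Since $\E$ is globally generated, $Z$ is the common zero set of the
quadrics $s\wedge t$ with $t\in\hh^0(\E)$. A line through three points of $Z$
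thus lies in $Z$, so no line meets three different components.

If $n\geq 4$, any two linear spaces of codimension $2$ meet, so $d\leq 1$. If
$n=3$, any three skew lines have a common transversal, so $d\leq 2$. If
$n=2$, no three points of $Z$ are collinear, so $d\geq 4$ would give
$h^0(\I_Z(2))\leq 2$, and hence $N\leq 2$ by \eqref{bound}. This is
impossible, because $G(1,2)$ is a plane in its Pl\"ucker embedding, whereas
$X$ is a surface of degree $4$.

\smallskip
\textbf{ii)} \emph{The pair $(n,d)$ determines $\E$ up to a linear change of
coordinates.} By Lemma \ref{unique}, it suffices to bring the forms of $s$ to
a list that depends only on $(n,d)$. For $d=0$ there is nothing to do. For
$d=1$, take $x_0=a_1$ and $x_1=b_1$, so that $\omega_1=x_0\wedge x_1$. For
$(n,d)=(3,2)$ the two lines are skew, so $a_1,b_1,a_2,b_2$ can be taken as
coordinates, and the forms become $x_0\wedge x_1$ and $x_2\wedge x_3$. For
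$n=2$ we can take the points of $Z$ to be coordinate points. The forms are
then the first $d$ of
\[
\lambda_0\,x_1\wedge x_2,\qquad \lambda_1\,x_2\wedge x_0,\qquad
\lambda_2\,x_0\wedge x_1,
\]
with all $\lambda_i\neq 0$. In the coordinates $\mu x_i/\lambda_i$, where
$\mu^2=\lambda_0\lambda_1\lambda_2$, the three coefficients are equal to $1$.

\smallskip
\textbf{iii)} \emph{Each pair in \textup{i)} is realized by a Grassmannian
linearly normal example.} By (a), a general hyperplane gives a transversal
section in each example, and we found:
\[
\begin{array}{c|ccccc}
\text{Example} & \ref{join} & \ref{cone} & \ref{chords} & \ref{quadric}
& \ref{plane}\\ \hline
(n,d) & (n,1) & (n,0) & (2,3) & (3,2) & (2,2)
\end{array}
\]
The first two are Grassmannian linearly normal by construction. In the other
three, $Z$ consists of three points, two skew lines and two points, so that
$h^0(\I_Z(2))$ is $3$, $4$ and $4$ respectively. In each case this number is
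the $N$ of the example, and \eqref{bound} gives $h^0(\E)=N+1$.

\smallskip
By ii), $X$ has the same bundle as the example with the same $(n,d)$, up to
an automorphism of $\p^n$. Both are Grassmannian linearly normal, so they are
projectively equivalent.
\end{proof}

\begin{rem}
Any double Veronese embedding is an isomorphic projection of the one defined
by all the sections of its bundle. It is therefore an isomorphic projection
of one of the five examples.
\end{rem}

\begin{rem}
In steps i) and ii), the hypothesis that $\E$ gives an embedding served only
to exclude $n=2$, $d\geq 4$. If $\E$ is merely globally generated, then in
that case \eqref{bound} gives $h^0(\E)\leq 3$, and hence an exact sequence
$0\to\oc(-2)\to\oc^{\oplus 3}\to\E\to 0$ on $\p^2$. So the proof also
recovers the rank-2 case of \cite{SU09}.
\end{rem}

In particular we obtain the case of Hartshorne's conjecture that motivated
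\cite{SU06}.

\begin{cor}
For $n\geq 4$, a globally generated rank-$2$ bundle on $\p^n$ with
determinant $\oc(2)$ is isomorphic to $\oc(1)\oplus\oc(1)$ or to
$\oc(2)\oplus\oc$.
\end{cor}

\end{document}
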